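# Incompatible sources in reflecting complementary media: a trichotomy, sharp rates, and cloaking without a size condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen proved that the field in a reflecting complementary medium stays bounded as the loss vanishes if and only if two Cauchy problems are solvable. We determine what happens when they are not, assuming that the inner interface is non-critical. The exterior field converges strongly if the first Cauchy problem is solvable, and blows up otherwise. Two-sided estimates in terms of Tikhonov functionals describe both regimes. For coefficients continuous up to a smooth connected interface, the non-criticality assumption is also necessary for these estimates. As a consequence, cloaking by complementary media holds for an arbitrarily thin cloak around a coated object. We also construct a complementary cloak whose exterior field blows up at almost the maximal rate.

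## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $k\ge0$. Let $\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset\Omega$ be bounded connected Lipschitz open subsets of $\mathbb R^d$. Put
$$\Gamma_j=\partial\Omega_j,\qquad S=\Omega_2\setminus\overline{\Omega_1},\qquad D=\Omega_3\setminus\overline{\Omega_2},\qquad E=\Omega\setminus\overline{\Omega_3},$$
and assume that $D$ is connected. Let $A$ be real, symmetric, bounded, measurable and uniformly elliptic. Let $\Sigma\in L^\infty(\Omega)$ be real, and write $L=\operatorname{div}(A\nabla\cdot)+k^2\Sigma$. Set $s_\delta=-1+i\delta$ in $S$ and $s_\delta=1$ elsewhere. We study
$$\operatorname{div}(s_\delta A\nabla u_\delta)+k^2s_0\Sigma u_\delta=s_0f,\qquad u_\delta\in H^1_0(\Omega),\qquad \delta\downarrow0. \tag{1}$$

For a bi-Lipschitz map $F$ and a scalar function $g$, write
$$F_*A=\frac{DF\,A\,DF^T}{|\det DF|}\circ F^{-1},\qquad F_*g=\frac{g}{|\det DF|}\circ F^{-1}.$$
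We assume that the medium is *reflecting complementary*: there are bi-Lipschitz homeomorphisms $F:\overline S\to\overline D$ and $\Phi:\overline{\Omega_1}\to\overline{\Omega_3}$ such that
$$F=\mathrm{id}\ \text{on }\Gamma_2,\qquad \Phi=F\ \text{on }\Gamma_1,\qquad (F_*A,F_*\Sigma)=(A,\Sigma)\ \text{in }D.$$
Define $(\hat A,\hat\Sigma,\hat f)$ to be $(\Phi_*A,\Phi_*\Sigma,\Phi_*f)$ in $\Omega_3$ and $(A,\Sigma,f)$ in $E$. Let $\hat L=\operatorname{div}(\hat A\nabla\cdot)+k^2\hat\Sigma$. Throughout we assume:

**(H1)** The equation $\hat Ly=0$ has no nonzero solution in $H^1_0(\Omega)$.

**(H2)** The Cauchy problem in $D$ has uniqueness. Precisely, if $O\subset\Omega$ is open and connected, $O\setminus\overline D\ne\emptyset$, and a weak solution of $Ly=0$ in $O$ vanishes in $O\setminus\overline D$, then $y=0$.

Condition (H2) always holds for $d=2$ [Al]. It holds in every dimension if $A$ is Lipschitz in $D$, or piecewise Lipschitz with smooth interfaces, by unique continuation (see [ARRV]).

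This contains the setting of [N1]. There the maps are diffeomorphisms, $\Phi=G\circ F$ for a second reflection $G$, $d\le3$, and a further non-resonance condition is imposed.

### 1.2 Known results

Three problems appear in [N1]. The first is the Cauchy problem
$$LU=F_*f-f\ \text{in }D,\qquad U=A\nabla U\cdot\nu=0\ \text{on }\Gamma_2. \tag{C1}$$
Given $U$, let $W$ solve $\hat LW=\hat f$ in $\Omega\setminus\Gamma_3$ with $W=0$ on $\partial\Omega$. The jumps of $W$ and of its flux across $\Gamma_3$ (outer minus inner) are prescribed as $-U$ and $-A\nabla U\cdot\nu$. This problem is well posed. The second Cauchy problem is
$$LV=f\ \text{in }D,\qquad V\text{ has the exterior Cauchy data of }W\text{ on }\Gamma_3. \tag{C2}$$
The source is *compatible* if (C1) and (C2) have solutions in $H^1(D)$. The main theorem of [N1] says that $u_\delta$ converges weakly for compatible sources, and that $\|u_\delta\|_{H^1(\Omega)}\to\infty$ otherwise.

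If $f=0$ in $\Omega_3$, then $U=0$ and $W$ is the field of the effective medium $(\hat A,\hat\Sigma)$. The cloak of Lai, Chen, Zhang and Chan [LCZC] relies on the convergence $u_\delta\to W$ in $E$. Compatibility is a severe restriction here, because (C2) requires continuing a solution through the cloaked object. The best results I know for incompatible sources are the following.

* For *doubly complementary* media, where $(\hat A,\hat\Sigma)=(A,\Sigma)$ in all of $D$, one has $u_\delta\to W$ in $E$ for sources in $E$ [N3, N4].
* In concentric balls, the same holds if the two media differ only in a part of $D$ sufficiently close to $\Gamma_2$. See [N2, NN] for cloaking, [N5] for lenses, and [N8] for rates. The cloaking theorems use three-spheres inequalities, and their size condition depends on the ellipticity and Lipschitz constants of the object.
* Cloaking can fail: a small object at $\Gamma_3$ need not be cancelled [N6, §3.3].
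* Sharp resonance regions are known for special structures, by separation of variables [MNMP, MN, A1, A2] and for a family of deformed annuli [Ax]. Variational bounds for non-radial cores are in [KLSW].

The limiting absorption principles of [N7] require a mismatch at every sign-changing interface. They do not apply here, because the media are complementary across $\Gamma_2$.

### 1.3 What is new

Our main hypothesis concerns only an arbitrarily thin neighbourhood of $\Gamma_3=F(\Gamma_1)$.

**(NC)** For some $\sigma\in\{\pm1\}$ and $c>0$, one has $\sigma(\hat A-A)\ge cI$ a.e. in $D$ near $\Gamma_3$.

Under (NC), Theorem 2 describes $u_\delta$ for every source. It needs no symmetry, no size condition and no quantitative unique continuation. Theorem 3 allows degenerate contrast, and Theorems 4 and 5 show in what sense (NC) is optimal. These results concern media outside the reach of the size conditions above. They do not contain the doubly complementary case, where (NC) fails.

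The reflections, and the function $z$ used below, come from Nguyen's technique of removing localized singularities [N1, N2, N8]. Sign conditions near a boundary are familiar from interior transmission problems [BCH] and from [N7]. The new ingredient is a stability estimate, uniform in $\delta$, for the part of the field that does not resonate (Proposition 4).

## 2. Statement of the results

### 2.1 Folding the equation

Functionals are antilinear. The symbol $\|\cdot\|$ denotes the $H^1$ norm on the domain of a function, or the corresponding dual or operator norm. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$. Unless the source has been fixed, constants are independent of it and of $\delta$.

Define Hermitian operators $T_0,\mathcal B:H_0^1(\Omega)\to H^{-1}(\Omega)$ by
$$\langle T_0u,u'\rangle=\int_\Omega s_0(A\nabla u\cdot\nabla\bar u'-k^2\Sigma u\bar u'),\qquad \langle \mathcal Bu,u'\rangle=\int_SA\nabla u\cdot\nabla\bar u'.$$
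Put $T_\zeta=T_0+\zeta\mathcal B$. Then (1) reads $T_{i\delta}u_\delta=\ell$ with $\ell=-s_0f$. We allow any $\ell\in H^{-1}(\Omega)$.

Let
$$Z=H^1_0(\Omega),\qquad P=\{p\in H^1(D):p|_{\Gamma_2}=0\},\qquad Q=\{q\in H^1(D):q|_{\Gamma_3}=0\}.$$
Elements of $P$ are extended by zero to $\Omega_2$. For $u\in H^1_0(\Omega)$, set $v=u\circ F^{-1}$ in $D$ and $w=u\circ\Phi^{-1}$ in $\Omega_3$, and put
$$p=v-u,\quad q=v-w\quad\text{in }D,\qquad z=\begin{cases}u&\text{in }E,\\ w-p&\text{in }\Omega_3.\end{cases}$$
Comparing traces shows that $u\mapsto(z,p,q)$ is an isomorphism onto $Z\times P\times Q$. Its inverse is given by
$$u=z\ \text{in }E,\qquad u=z+q\ \text{in }D,\qquad v=z+p+q,\qquad w=z+p. \tag{2}$$
We identify $u$ with $(z,p,q)$ and write $\ell(u)=\ell_Z(z)+\ell_P(p)+\ell_Q(q)$. Introduce the Hermitian forms
$$b(y,y')=\int_DA\nabla y\cdot\nabla\bar y',\qquad a(y,y')=b(y,y')-k^2\int_D\Sigma y\bar y',$$
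$$\hat a(y,y')=\int_\Omega\big(\hat A\nabla y\cdot\nabla\bar y'-k^2\hat\Sigma y\bar y'\big),$$
$$m(y,y')=\int_D\big((\hat A-A)\nabla y\cdot\nabla\bar y'-k^2(\hat\Sigma-\Sigma)y\bar y'\big).$$
Change variables in $S$ and $\Omega_1$, and use the identity
$$a(u,u')-a(v,v')+a(w,w')=a(z,z')-a(p,q')-a(q,p').$$
The equation $T_\zeta u=\ell$ becomes
$$\hat a(z,z')+m(p,z')+\zeta b(v,z')=\ell_Z(z')\qquad(z'\in Z),\tag{3a}$$
$$m(z+p,p')-a(q,p')+\zeta b(v,p')=\ell_P(p')\qquad(p'\in P),\tag{3b}$$
$$-a(p,q')+\zeta b(v,q')=\ell_Q(q')\qquad(q'\in Q).\tag{3c}$$

Write $Rp=a(p,\cdot)\in Q^*$. For $\zeta=0$ the system is triangular, and we use it to define the three problems for general $\ell$.

* **(C1):** find $U\in P$ with $RU+\ell_Q=0$.
* Let $z_0\in Z$ solve $\hat a(z_0,\cdot)=\ell_Z-m(U,\cdot)$, which is possible by (H1). Put $W=z_0$ in $E$ and $W=z_0+U$ in $\Omega_3$.
* **(C2):** find $q\in Q$ with $a(q,\cdot)-m(W,\cdot)+\ell_P=0$ in $P^*$.

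For $f\in L^2$, Green's formula identifies these with the problems of §1.2, with $V=z_0+q$. Compatibility means exactly that $\ell\in\operatorname{Ran}T_0$. The Tikhonov functionals of the two Cauchy problems are
$$J_1(\delta)=\inf_{p\in P}\big\{\|p\|^2+\delta^{-1}\|Rp+\ell_Q\|^2\big\},$$
$$J_2(\delta)=\inf_{q\in Q}\big\{\|a(q,\cdot)-m(W,\cdot)+\ell_P\|_{P^*}^2+\delta\|(z_0,U,q)\|^2\big\}.$$

### 2.2 The theorems

The first statement is the theorem of [N1], with strong convergence. It does not use (NC).

**Theorem 1.** If $\ell$ is compatible, then $u_\delta$ converges strongly in $H^1(\Omega)$ to the unique solution $u_0$ of $T_0u_0=\ell$. Otherwise $\|u_\delta\|\to\infty$.

**Theorem 2 (main theorem).** Assume (NC). There is $\delta_0>0$ such that, for all $\ell\in H^{-1}(\Omega)$ and $0<\delta\le\delta_0$,
$$\|\ell\|^2+\|u_\delta\|^2_{H^1(E)}+\delta\|u_\delta\|^2\ \asymp\ \|\ell\|^2+J_1(\delta)\ \asymp\ \int_\delta^1\|u_t\|^2dt. \tag{4}$$
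If (C1) is solvable, then also
$$\|u_\delta-W\|^2_{H^1(E)}+\delta\|u_\delta\|^2\ \asymp\ J_2(\delta)\ \asymp\ \int_0^\delta\|u_t\|^2dt. \tag{5}$$
Moreover, (C1) is solvable if and only if $\int_0^1\|u_t\|^2dt<\infty$. Exactly one of the following occurs as $\delta\to0$.

1. Both Cauchy problems are solvable, and $u_\delta\to u_0$ in $H^1(\Omega)$.
2. (C1) is solvable and (C2) is not. Then $\|u_\delta\|\to\infty$, but
$$u_\delta\to W\ \text{in }H^1(E),\qquad u_\delta\to W\circ\Phi\ \text{in }H^1(\Omega_1),\qquad \delta\|u_\delta\|^2\to0. \tag{6}$$
3. (C1) is not solvable. Then $\|u_\delta\|_{H^1(E)}\to\infty$.

For (6), the contrast need not reach $\Gamma_3$, and it may vanish to any order at its outer edge. Given $\sigma\in\{\pm1\}$, put $M=\sigma(\hat A-A)$ and $\mu=\sigma k^2(\Sigma-\hat\Sigma)$.

**(SC)** There are $\sigma$, a compact set $K$ and a connected open set $O$, with $\overline{\Omega_2}\subset K\subset O\subset\Omega_3$, such that $M=0$ and $\mu=0$ a.e. in $\Omega_3\setminus O$, and one of the following holds.

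* **(SC1)** $O$ is Lipschitz, and $M\ge cI$ a.e. in $O\setminus K$ for some $c>0$.
* **(SC2)** $\mu\ge0$ a.e. in $O\setminus K$, and $M$ is uniformly positive definite on each compact subset of $O\setminus K$.

Thus (NC) is (SC1) with $O=\Omega_3$. No sign is imposed in $K$.

**Theorem 3.** Assume (SC). If (C1) is solvable and $\ell_P=0$, then (6) holds. In particular, (6) holds for every $f\in L^2(\Omega)$ vanishing in $\Omega_3$.

For $\xi$ tangent to $\Gamma_3$, put
$$\Delta_A(\xi)=(A\nu\cdot\nu)(A\xi\cdot\xi)-(A\nu\cdot\xi)^2 .$$

**Theorem 4.** Suppose that $\Gamma_3$ is smooth and connected, and that $A|_D$ and $\hat A|_D$ are continuous near $\Gamma_3$, up to the boundary. The following are equivalent.

1. $\Delta_{\hat A}(\xi)\ne\Delta_A(\xi)$ at every point of $\Gamma_3$, for every tangent $\xi\neq0$.
2. (NC) holds after $\Phi$ is replaced by $\Psi\circ\Phi$, for some diffeomorphism $\Psi$ of $\overline{\Omega_3}$ fixing $\Gamma_3$ pointwise.
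3. $\sup_{0<\delta\le1}\delta\|u_\delta\|^2<\infty$ for every $\ell\in H^{-1}(\Omega)$ for which (C1) is solvable.

Condition 1 is the Agmon–Douglis–Nirenberg complementing condition for the inner interface, in the form given in [N7]. For $d=2$ it says that $\det\hat A\ne\det A$ on $\Gamma_3$.

**Theorem 5.** Let $d=2$, $k=0$ and $0<\theta<1$. There is a reflecting complementary medium with smooth domains and maps, with $\hat A=I$ in $\Omega$ and $A$ constant in $D$, and there is $f\in C_c^\infty(E)$, such that
$$\|u_\delta\|_{L^2(\operatorname{supp}f)}\ge\delta^{-\theta}\qquad\text{for all small }\delta.$$

The exponent cannot exceed $1$, by Lemma 1 below. Applications to cloaking are in §7.

## 3. Resolvent bounds and proof of Theorem 1

**Lemma 1.** Let $0<\delta\le1$ and $|\zeta|\le1$.

(a) $T_0$ is injective and has dense range.

(b) $\|u\|^2\le C(\langle\mathcal Bu,u\rangle+\|T_\zeta u\|^2)$.

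(c) $T_{i\delta}$ is invertible, $\|T_{i\delta}^{-1}\|\le C/\delta$, $\|T_{i\delta}^{-1}T_0\|\le C$, and
$$\delta\|u_\delta\|^2\le C\big(|\ell(u_\delta)|+\delta\|\ell\|^2\big). \tag{7}$$

(d) $\delta\|u_\delta\|\to0$ for each $\ell$, and $\|u_t\|\asymp\|u_\delta\|$ for $\delta/2\le t\le\delta$.

*Proof.* (a) Suppose $T_0u=0$. By (3c), $Lp=0$ in $\Omega_3$, so $p=0$ by (H2). Then $z=0$ by (3a) and (H1). By (3b), the extension of $q$ by zero to $E$ solves $Lq=0$ in $\Omega\setminus\overline{\Omega_2}$, so $q=0$ by (H2). The range is dense because $T_0$ is Hermitian.

(b) Since $\|\mathcal Bu\|^2\le C\langle\mathcal Bu,u\rangle$, it suffices to treat $\zeta=0$. Suppose $\|u_n\|=1$, $\langle\mathcal Bu_n,u_n\rangle\to0$ and $T_0u_n\to0$. By (a), $u_n\rightharpoonup0$, so $u_n\to0$ in $L^2$. This contradicts
$$\int_\Omega A\nabla u_n\cdot\nabla\bar u_n=\langle(T_0+2\mathcal B)u_n,u_n\rangle+k^2\int_\Omega s_0\Sigma|u_n|^2\to0 .$$

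(c) If $T_{\pm i\delta}u=\ell$, imaginary parts give $\delta\langle\mathcal Bu,u\rangle\le|\ell(u)|$. With (b) this gives (7), and hence $\delta\|u\|\le C\|\ell\|$. So $T_{i\delta}$ and its adjoint $T_{-i\delta}$ are bounded below, and $T_{i\delta}$ is invertible. Finally, $T_{i\delta}^{-1}T_0=I-i\delta T_{i\delta}^{-1}\mathcal B$.

(d) The operators $\delta T_{i\delta}^{-1}$ are uniformly bounded and tend to zero on the dense set $\operatorname{Ran}T_0$. The last assertion follows from (c) and
$$T_\zeta^{-1}-T_{\zeta'}^{-1}=(\zeta'-\zeta)T_\zeta^{-1}\mathcal BT_{\zeta'}^{-1}. \tag{8}$$
∎

*Proof of Theorem 1.* If $\ell=T_0u_0$, then $u_\delta-u_0=-i\delta T_{i\delta}^{-1}\mathcal Bu_0\to0$ by (d). If $u_\delta$ is bounded along a sequence $\delta\to0$, a weak limit solves $T_0u=\ell$, so $\ell$ is compatible. ∎

## 4. Uniform stability and proof of Theorem 3

Assume (SC). Under (SC1), put $O'=O$ and $K'=K$. Under (SC2), choose a compact neighbourhood $K'$ of $K$ and a smooth connected open set $O'$ with $K'\subset O'\Subset O$. In both cases $M\ge cI$ in $O'\setminus K'$, and the quadratic form
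$$m_+(y)=\int_{\Omega_3\setminus K'}M\nabla y\cdot\nabla\bar y+\int_{\Omega_3\setminus O'}\mu|y|^2$$
has nonnegative integrands. For $y\in H^1(\Omega_3)$ set
$$N(y)^2=\|y\|_{H^1(O')}^2+m_+(y).$$
Then $N(y)\le C\|y\|$ and $|m(y,y')|\le CN(y)N(y')$. Under (NC), $N(y)\asymp\|y\|$.

For $(z,p)\in Z\times P$, write
$$r=r[z,p]=\hat a(z,\cdot)+m(p,\cdot)\in Z^*.$$

**Lemma 2.** Let $p_n\in P$, with $N(p_n)$ bounded and $\|Rp_n\|\to0$. Then:

* $p_n\to0$ in $L^2(O')$ and $\nabla p_n\to0$ in $L^2(K')$;
* $m(p_n,y)\to0$ for every $y\in H^1(\Omega_3)$;
* if $z_n$ is bounded in $Z$ and $r[z_n,p_n]\to0$, then $z_n\rightharpoonup0$.

*Proof.* Under (SC1), let $O''=O$. Under (SC2), let $O''$ be any smooth connected open set with $O'\subset O''\Subset O$.

The gradients $\nabla p_n$ are bounded in $L^2(O'')$, and $p_n=0$ in $\Omega_2$. So $p_n$ is bounded in $H^1(O'')$. Functions in $C_c^\infty(O'')$ restrict to elements of $Q$. Hence every weak limit solves $Lp=0$ in $O''$, and it vanishes by (H2). Thus $p_n\to0$ weakly in $H^1(O'')$ and strongly in $L^2(O'')$.

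Take $\chi\in C_c^\infty(O')$ with $\chi=1$ on $K'$. Testing $Rp_n$ with $\chi^2p_n$ gives the Caccioppoli inequality
$$\|\nabla p_n\|_{L^2(K')}\le C\big(\|p_n\|_{L^2(O')}+\|Rp_n\|\big)\to0.$$

The part of $m(p_n,y)$ over $D\cap O''$ tends to zero by weak convergence. By Cauchy–Schwarz, the rest is at most $Cm_+(p_n)^{1/2}\|y\|_{H^1(O\setminus O'')}$, with $C$ independent of $O''$. Exhausting $O$ by the sets $O''$ proves the second assertion.

Finally, $\hat a(z_n,y)\to0$ for all $y\in Z$, so $z_n\rightharpoonup0$ by (H1). ∎

**Lemma 3.** There are $C_1,C_2>0$ such that, for all $(z,p)\in Z\times P$,
$$\|z\|^2+N(p)^2\le C_1\,\sigma\operatorname{Re}m(z+p,p)+C_2\big(\|r\|^2+\|Rp\|^2\big). \tag{9}$$

*Proof.* Suppose (9) fails with $C_1=n$ and $C_2=n^2$ for each $n$. We obtain a sequence, whose index we omit, such that with $w=z+p$,
$$\|z\|^2+N(p)^2=1,\qquad \sigma\operatorname{Re}m(w,p)+n\big(\|r\|^2+\|Rp\|^2\big)<1/n .$$
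Since $m(w,p)$ is bounded, $r\to0$ and $Rp\to0$. Also
$$\limsup X\le0,\qquad\text{where } X=\sigma\operatorname{Re}m(w,p)+\operatorname{Re}r(z).$$
By Lemma 2, $z\to0$ in $L^2(\Omega)$, $p\to0$ in $L^2(O')$, and $\nabla p\to0$ in $L^2(K')$.

If $\sigma=-1$, the cross terms in $X$ cancel, and
$$X=\hat a(z,z)-m(p,p)=\int_\Omega\hat A\nabla z\cdot\nabla\bar z+m_+(p)+o(1).$$
If $\sigma=1$, then
$$\begin{aligned}X&=\hat a(z,z)-m(z,z)+m(w,w)\\&=\int_\Omega\hat A\nabla z\cdot\nabla\bar z-\int_{\Omega_3\setminus K'}M\nabla z\cdot\nabla\bar z+m_+(w)+o(1).\end{aligned}$$
In this case $\hat A-M=A$, so $X\ge c\|\nabla z\|_{L^2}^2+m_+(w)+o(1)$.

In both cases $\|z\|\to0$. Since $m_+^{1/2}$ is a continuous seminorm on $H^1(\Omega_3)$, we also get $m_+(p)\to0$. Hence $\nabla p\to0$ in $L^2(O'\setminus K')$, and therefore $N(p)\to0$. This contradicts the normalization. ∎

Now suppose $T_\zeta u=\ell$. Equations (3a) and (3c) give
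$$\|r\|+\|Rp\|\le C\big(\|\ell_Z\|+\|\ell_Q\|+|\zeta|\,\|u\|\big). \tag{10}$$
Test (3b) with $p$ and (3c) with $q$. Eliminating $a(q,p)$ gives
$$m(z+p,p)=\overline{\zeta b(v,q)}-\zeta b(v,p)+\ell_P(p)-\overline{\ell_Q(q)}. \tag{11}$$

**Proposition 4.** If $T_{i\delta}u=\ell$ and $0<\delta\le1$, then
$$\|z\|^2+N(p)^2+\delta\|u\|^2\le C\big(\|\ell_Z\|^2+\|\ell_Q\|^2+\delta\|\ell_P\|^2+|\ell_P(p)|+|\ell_Q(q)|\big). \tag{12}$$
Consequently, for any $u^*=(z^*,p^*,q^*)$ with residual $\rho=\ell-T_0u^*$,
$$\begin{aligned}&\|z_\delta-z^*\|^2+N(p_\delta-p^*)^2+\delta\|u_\delta\|^2\\&\quad\le C\big(\delta\|u^*\|^2+\|\rho_Z\|^2+\delta^{-1}\|\rho_Q\|^2+\delta\|\rho_P\|^2+|\rho_P(p_\delta-p^*)|\big).\end{aligned} \tag{13}$$

*Proof.* Let $\Lambda$ be the bracket in (12). By (9)–(11),
$$\|z\|^2+N(p)^2\le C(\Lambda+\delta\|u\|^2).$$
By (7), $\delta\|u\|^2\le C(\Lambda+\|\ell_Z\|\|z\|)$. Young's inequality gives (12).

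Apply (12) to $T_{i\delta}(u_\delta-u^*)=\rho-i\delta\mathcal Bu^*$. The only terms not bounded by the right side of (13) are at most
$$C(\|\rho_Q\|+\delta\|u^*\|)\|u_\delta-u^*\|.$$
Young's inequality absorbs them, using the term $\delta\|u_\delta-u^*\|^2$ on the left. ∎

*Proof of Theorem 3.* Take $u^*=(z_0,U,0)$. Then $\rho_Z=0$, $\rho_Q=0$ and $\rho_P=-m(W,\cdot)$. So (13) gives
$$\|z_\delta-z_0\|^2+N(p_\delta-U)^2+\delta\|u_\delta\|^2\le C\delta+C|m(W,p_\delta-U)|. \tag{14}$$
The last term is at most $CN(p_\delta-U)$, so the left side is bounded. By (3c),
$$\|R(p_\delta-U)\|\le C\delta\|u_\delta\|\to0.$$
Lemma 2 now shows that the right side of (14) tends to zero. We obtain convergence in $E$ and $\delta\|u_\delta\|^2\to0$.

In the core, $u_\delta\circ\Phi^{-1}-W=(z_\delta-z_0)+(p_\delta-U)$, and this tends to zero in the seminorm $N$. Under (SC), the middle assertion of (6) is to be read in this sense. It gives convergence in $H^1(\Phi^{-1}(O))$ under (SC1), and in $H^1_{\rm loc}(\Phi^{-1}(O))$ under (SC2). **No convergence is claimed in the rest of the core**, where the inner interface may resonate. Under (NC), $\Phi^{-1}(O)$ is all of $\Omega_1$.

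If $f=0$ in $\Omega_3$, then $\ell_P=\ell_Q=0$ by (2), and $U=0$ solves (C1). ∎

## 5. Proof of Theorem 2

Under (NC) we have $N\asymp\|\cdot\|$, so (13) becomes
$$\begin{aligned}&\|z_\delta-z^*\|^2+\|p_\delta-p^*\|^2+\delta\|u_\delta\|^2\\&\quad\le C\big(\delta\|u^*\|^2+\|\rho_Z\|^2+\|\rho_P\|^2+\delta^{-1}\|\rho_Q\|^2\big).\end{aligned} \tag{15}$$
Set
$$e(\delta)=\|\ell\|^2+\|z_\delta\|^2+\|p_\delta\|^2+\delta\|u_\delta\|^2,\qquad \mathcal I(\delta)=\int_\delta^1\|u_t\|^2dt.$$

**Step 1: the exterior field controls $z$ and $p$.** We claim that, for all $(z,p)\in Z\times P$,
$$\|z\|+\|p\|\le C\eta,\qquad\text{where }\eta=\|z\|_{H^1(E)}+\|r\|+\|Rp\|. \tag{16}$$
Extend $p$ to $\tilde p\in Z$ with $\|\tilde p\|\le C\|p\|$. Writing $\hat a_E$ for the part of $\hat a$ over $E$, we have
$$r(\tilde p)=\hat a_E(z,\tilde p)+a(z,p)+m(z+p,p).$$
Choose $y\in H^1(D)$ with $y=z$ on $\Gamma_3$ and $\|y\|\le C\|z\|_{H^1(E)}$. Then $z-y\in Q$, so
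$$|a(z,p)|\le\|Rp\|\,\|z-y\|_{H^1(D)}+C\|p\|\|y\|.$$
Therefore $|m(z+p,p)|\le C\eta(\|z\|+\|p\|)$, and (9) gives (16).

By (10) and Lemma 1(c), it follows that
$$\|z_\delta\|+\|p_\delta\|\le C\big(\|u_\delta\|_{H^1(E)}+\|\ell\|\big). \tag{17}$$
So the first member of (4) is comparable to $e(\delta)$.

**Step 2: $e(\delta)\asymp\|\ell\|^2+J_1(\delta)$.** Take $u^*=(0,p^*,0)$ in (15). Then $\rho_Q=\ell_Q+Rp^*$ and $\|\rho\|\le C(\|\ell\|+\|p^*\|)$. Minimizing over $p^*$ gives $e\le C(\|\ell\|^2+J_1)$.

Conversely, (3c) gives $\|Rp_\delta+\ell_Q\|\le C\delta\|u_\delta\|$. Using $p_\delta$ as a competitor gives $J_1\le Ce$.

**Step 3: a one-sided spectral gap.** We claim that there is $t_0\in(0,1/2]$ such that $T_{-\sigma t}$ is invertible and
$$\|T_{-\sigma t}^{-1}\|\le C/t\qquad(0<t\le t_0). \tag{18}$$
Let $T_{-\sigma t}u=\ell$. Since $q-p=v-z-2p$, identity (11) gives
$$\sigma\operatorname{Re}m(z+p,p)\le-t\,b(v,v)+Ct\|u\|(\|z\|+\|p\|)+C\|\ell\|\|u\|.$$
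Insert this and (10) in (9), and absorb $\|z\|+\|p\|$ by Young's inequality. We get
$$t\,b(v,v)\le C\big(\|\ell\|\|u\|+\|\ell\|^2+t^2\|u\|^2\big).$$
Since $b(v,v)=\langle\mathcal Bu,u\rangle$, Lemma 1(b) gives the same bound for $t\|u\|^2$. For small $t$ this yields $t\|u\|\le C\|\ell\|$. The operator is Hermitian, so (18) follows.

**Step 4: $e(\delta)\asymp\mathcal I(\delta)$ for $\delta\le\delta_0:=t_0$.** First,
$$e(\delta)\asymp\|\ell\|^2+|\ell(u_\delta)|. \tag{19}$$
Indeed, (11) gives $|\ell_Q(q_\delta)|\le Ce$, hence $|\ell(u_\delta)|\le Ce$. Conversely, (12) gives
$$e\le C\big(\|\ell\|^2+|\ell(u_\delta)|+\|\ell\|(\|z_\delta\|+\|p_\delta\|)\big),$$
and the last term can be absorbed.

For $0<t\le t_0$, let $y_t=T_{-\sigma t}^{-1}\ell$ and $g(t)=\ell(y_t)\in\mathbb R$. By (8), (18) and Lemma 1,
$$\|u_t\|^2\asymp\|y_t\|^2\asymp\|\ell\|^2+\langle\mathcal By_t,y_t\rangle .$$
Differentiating the inverse gives $g'(t)=\sigma\langle\mathcal By_t,y_t\rangle$, which has a fixed sign. Also $|g(t_0)|\le C\|\ell\|^2$, and $\|u_t\|\asymp\|\ell\|$ for $t_0\le t\le1$. Integrating, we obtain
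$$\mathcal I(\delta)\asymp\|\ell\|^2+|g(\delta)|. \tag{20}$$

Finally, $T_{-\sigma\delta}(u_\delta-y_\delta)=-(\sigma+i)\delta\mathcal Bu_\delta$. Hence
$$|\ell(u_\delta)-g(\delta)|=|\langle T_{-\sigma\delta}(u_\delta-y_\delta),y_\delta\rangle|\le C\delta\|u_\delta\|^2 .$$
The right side is at most $Ce(\delta)$ by definition, and at most $C\mathcal I(\delta)$ by Lemma 1(d). So (19) and (20) give $e\asymp\mathcal I$. This proves (4).

**Step 5: solvability of (C1).** If $U$ exists, then $J_1(\delta)\le\|U\|^2$. If $J_1$ is bounded, near-minimizers converge weakly along a sequence $\delta\to0$ to a solution $U$ with $\|U\|^2\le\lim J_1$. This solution is unique by (H2). Letting $\delta\to0$ in (4), we obtain
$$\int_0^1\|u_t\|^2dt\asymp\|\ell\|^2+\|U\|^2, \tag{21}$$
where both sides are infinite if (C1) has no solution.

Suppose $\|u_\delta\|_{H^1(E)}$ is bounded along a sequence $\delta\to0$. By (17), so is $p_\delta$. By Lemma 1(d), $\|Rp_\delta+\ell_Q\|\le C\delta\|u_\delta\|\to0$. Thus a weak limit of $p_\delta$ solves (C1). This proves alternative 3.

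**Step 6: proof of (5).** Suppose $U$ exists, and put
$$\varepsilon(\delta)=\|z_\delta-z_0\|^2+\|p_\delta-U\|^2+\delta\|u_\delta\|^2.$$
By (3a) and (3c),
$$\|r[z_\delta-z_0,p_\delta-U]\|+\|R(p_\delta-U)\|\le C\delta\|u_\delta\|. \tag{22}$$
So (16) shows that the first member of (5) is comparable to $\varepsilon(\delta)$.

For $u^*=(z_0,U,q)$ we have $\rho_Z=\rho_Q=0$, and $\rho_P$ is the residual in the definition of $J_2$. Hence (15) gives $\varepsilon\le CJ_2$. For the choice $q=q_\delta$,
$$\rho=T_0(z_\delta-z_0,p_\delta-U,0)+i\delta\mathcal Bu_\delta ,$$
which gives $J_2\le C\varepsilon$.

For any $u^*=(z_0,U,q)$, write $u_t=T_{it}^{-1}T_0u^*+T_{it}^{-1}\rho$. Problem (C1) for the source $\rho$ has the solution $0$. Lemma 1(c) and (21) therefore give
$$\int_0^\delta\|u_t\|^2dt\le C\big(\delta\|u^*\|^2+\|\rho\|^2\big).$$
Thus this integral is at most $CJ_2(\delta)$.

For the reverse bound, consider the source $\ell'=\ell-T_0u_\delta=i\delta\mathcal Bu_\delta$. Its problem (C1) has the solution $U-p_\delta$. The two expressions for $\ell'$ and Lemma 1(c) give
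$$\|T_{it}^{-1}\ell'\|\le\|u_t\|+C\|u_\delta\|,\qquad \|T_{it}^{-1}\ell'\|\le C\frac\delta t\|u_\delta\|.$$
Use the first bound for $t\le\delta$ and the second for $t\ge\delta$. By (21) for $\ell'$ and Lemma 1(d),
$$\|U-p_\delta\|^2+\delta\|u_\delta\|^2\le C\int_0^\delta\|u_t\|^2dt .$$
By (22) and (H1), $\|z_\delta-z_0\|\le C(\|p_\delta-U\|+\delta\|u_\delta\|)$. Hence $\varepsilon(\delta)\le C\int_0^\delta\|u_t\|^2dt$, and (5) is proved.

By (21) this integral tends to zero, which gives (6) in view of (2). Theorem 1 supplies the remaining assertions of alternatives 1 and 2. ∎

## 6. Optimality

We use the elementary inequality
$$|\ell(\psi)|=|\langle T_{i\delta}u_\delta,\psi\rangle|\le\|u_\delta\|\big(\|T_0\psi\|+C\delta\|\psi\|\big),\qquad\psi\in H^1_0(\Omega). \tag{23}$$
It plays the role of the dual variational principle of [KLSW].

### Proof of Theorem 4

**1 ⇒ 2.** The difference $\Delta_{\hat A}-\Delta_A$ is even in $\xi$, and $\Gamma_3$ is connected. So the difference has a constant sign $\sigma$. On $\Gamma_3$ put $\alpha=A\nu\cdot\nu$ and $\hat\alpha=\hat A\nu\cdot\nu$. For small $\epsilon>0$, set
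$$\vartheta=1+\sigma\epsilon,\qquad \beta=\frac{\vartheta A\nu-\hat A\nu}{\hat\alpha},\qquad J=I+\beta\nu^T,\qquad \lambda=\det J=\frac{\vartheta\alpha}{\hat\alpha}>0.$$
Let $\tilde A=J\hat AJ^T/\lambda$. Since $J^T\nu=\lambda\nu$ and $J^T\xi=\xi+(\beta\cdot\xi)\nu$, we have $\tilde A\nu=\vartheta A\nu$ and $\Delta_{\tilde A}=\Delta_{\hat A}$.

Every vector $\eta$ with tangential part $\xi$ satisfies $\alpha\,A\eta\cdot\eta=(A\nu\cdot\eta)^2+\Delta_A(\xi)$, and likewise for $\tilde A$. Therefore
$$\alpha\,(\tilde A-A)\eta\cdot\eta=\sigma\epsilon(A\nu\cdot\eta)^2+\vartheta^{-1}\Delta_{\hat A}(\xi)-\Delta_A(\xi).$$
For small $\epsilon$ this form is definite of sign $\sigma$ on all of $\Gamma_3$. Definiteness persists when $\beta$ is replaced by a close smooth approximation, with $\lambda=1+\beta\cdot\nu$.

Let $\varrho$ be a smooth defining function of $\Gamma_3$ with $\nabla\varrho=\nu$ there. Let $Y$ be a smooth compactly supported extension of $\frac{\log\lambda}{\lambda-1}\beta$, the quotient being $1$ at $\lambda=1$. The time-one flow $\Psi$ of $\varrho Y$ fixes $\Gamma_3$ pointwise, and there $D\Psi=\exp(Y\nu^T)=J$. Thus $\Psi_*\hat A=\tilde A$ on $\Gamma_3$, and (NC) follows by continuity.

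**2 ⇒ 3.** Neither (H1) nor (C1) changes when $\Phi$ is replaced by $\Psi\circ\Phi$. Apply Theorem 2.

**3 ⇒ 1.** The uniform boundedness principle gives $\|u_\delta\|\le C\delta^{-1/2}\|\ell\|$ on the closed subspace $\{\ell_Q=0\}$. Taking the supremum over this subspace in (23), we get, for $\psi=(z,p,q)$,
$$\|z\|+\|p\|\le C\big(\delta^{-1/2}\|T_0\psi\|+\delta^{1/2}\|\psi\|\big).$$
If $\psi=0$ outside $\Omega_2$, then $q=-z$ in $D$. Fixing a small $\delta$, we conclude that
$$\|\psi\|\le C\|T_0\psi\|\qquad\text{whenever }\psi=0\text{ outside }\Omega_2. \tag{24}$$

Suppose $\Delta_A(\xi)=\Delta_{\hat A}(\xi)=:\Delta_0$ at $x_0\in\Gamma_3$, with $\xi\ne0$. Flatten $\Gamma_3$ by a chart whose differential at $x_0$ is orthogonal. In the new coordinates $(y,t)$, the set $\Omega_3$ is locally $\{t>0\}$. Let $A_0=A(x_0)$, and put
$$h_n=n^{-1/2}e^{n(i\xi\cdot y-\gamma t)},\qquad \gamma=\frac{\sqrt{\Delta_0}+iA_0e_t\cdot\xi}{A_0e_t\cdot e_t}.$$
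Then $\operatorname{div}(A_0\nabla h_n)=0$ and $A_0\nabla h_n\cdot e_t=-n\sqrt{\Delta_0}\,h_n$. Define $\hat h_n$ in the same way from $\hat A(x_0)$. The two functions have the same trace and flux on $\{t=0\}$. Both tend weakly to zero in $H^1$ of a half-ball.

Let $\chi$ be a cutoff near $x_0$. Define $\psi_n$ by $v=\chi h_n$, $w=\chi\hat h_n$, and $\psi_n=0$ outside $\Omega_2$. The norms $\|\psi_n\|$ stay bounded away from zero. We have
$$\int A_0\nabla(\chi h_n)\cdot\nabla\bar v'=\int A_0\nabla h_n\cdot\nabla(\chi\bar v')+\int\big(h_nA_0\nabla\chi\cdot\nabla\bar v'-\bar v'A_0\nabla h_n\cdot\nabla\chi\big).$$
The first term on the right is a boundary term. In $\langle T_0\psi_n,u'\rangle$ it cancels the corresponding term for $w$, because $v'=w'$ on $\Gamma_3$. The second term and the zero-order terms tend to zero in the dual norm, by Rellich's theorem.

The error from freezing the coefficients is at most $C\|\psi_n\|$ times their oscillation on $\operatorname{supp}\chi$. Shrinking this support makes $\limsup_n\|T_0\psi_n\|/\|\psi_n\|$ arbitrarily small, which contradicts (24). ∎

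### Proof of Theorem 5

**The medium.** Fix $0<\epsilon<(1-\theta)/48$ and let $\Omega=B_{10}$. Choose smooth convex sets $\Omega_2\Subset\Omega_3\Subset\Omega$ which, in the strip $|x_1|<2$, are given by
$$\Omega_3=\{0<x_2<2\epsilon\},\qquad \Omega_2=\{\epsilon<x_2<2\epsilon-\epsilon^2\}.$$
Let $D^+$ and $D^-$ be the upper and lower parts of $D$ in this strip.

A diffeomorphism of the plane takes $\Omega_2$ and $\Omega_3$ to concentric discs. Conjugating the two Kelvin transforms by it gives $\Omega_1$, $F$, $G$ and $\Phi=G\circ F$. Put
$$A=I\ \text{in }E,\qquad A=\operatorname{diag}(\epsilon^{-1},\epsilon)\ \text{in }D.$$
Define $A$ in $S$ and $\Omega_1$ by the requirements $F_*A=A$ and $\Phi_*A=I$.

**A quasimode.** Take $\chi\in C_c^\infty((-1,1)\times(-\frac12,\frac12))$ equal to $1$ on $[-\frac12,\frac12]\times[-\frac14,\frac14]$. For $n\geq1$ put
$$\phi(x_1,\tau)=\chi(x_1,\tau)\,h(x_1+i\tau),\qquad h(\omega)=e^{n(i\omega-\omega^2)} .$$
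For $0\le\tau\le\frac12$ we have $|h|\le e^{-n(x_1^2+\tau/2)}$. Since $h$ is harmonic,
$$|\phi|+|\nabla\phi|\le Cn,\qquad|\Delta\phi|\le Cne^{-n/8}\qquad\text{for }\tau\ge0.$$

We define $\psi\in H^1_0(\Omega)$ through its restriction $u$ to $\Omega\setminus\Omega_2$ and its folded parts $v$ and $w$. All three vanish for $|x_1|\ge1$. For $|x_1|<1$, set:

* $w=\phi(x_1,x_2)$ in $\Omega_3$, and $u=\phi(x_1,x_2)$ for $x_2>2\epsilon$;
* $u=v=\phi\big(x_1,\,2\epsilon+(x_2-2\epsilon)/\epsilon\big)$ in $D^+$;
* $v=\phi(x_1,x_2/\epsilon)$ in $D^-$, and $u=0$ for $x_2<\epsilon$.

Only values $\tau\ge0$ are used. The function $u$ is continuous, $u=v$ on $\Gamma_2$, and $v=w$ on $\Gamma_3$. So $\psi$ is well defined.

On each nonzero piece the vertical flux equals $\partial_\tau\phi$, and the divergence of the flux equals $\Delta\phi$ or $\epsilon^{-1}\Delta\phi$. Also $v$ vanishes near $x_2=\epsilon$. Hence all interface terms cancel when we integrate by parts in
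$$\langle T_0\psi,u'\rangle=\int_{\Omega\setminus\Omega_2}A\nabla u\cdot\nabla\bar u'-\int_DA\nabla v\cdot\nabla\bar v'+\int_{\Omega_3}\nabla w\cdot\nabla\bar w'.$$
It follows that $\|\psi\|\le C_\epsilon n$ and $\|T_0\psi\|\le C_\epsilon ne^{-n/8}$.

**The source.** Let $f$ be smooth, of integral one, radial about $(0,3\epsilon)$, and supported within distance $\epsilon/2$ of that point. By the mean value property,
$$|\ell(\psi)|=|h(3i\epsilon)|\ge e^{-3\epsilon n}.$$
Choose $n=8\log(1/\delta)$. Then (23) gives $\|u_\delta\|\ge c\,\delta^{24\epsilon-1}/n$. By (7),
$$\|u_\delta\|_{L^2(\operatorname{supp}f)}\ge c\,\delta^{48\epsilon-1}n^{-2}-C\delta\ge\delta^{-\theta}$$
for all small $\delta$. ∎

In this example $\det A=\det\hat A$ on $\Gamma_3$. If $A$ is multiplied in $D\cup S$ by any positive constant other than $1$, Theorems 4 and 2 show that the cloak works for every source in $E$.

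## 7. Applications

We use one quantitative result from the literature. Suppose $A$ is Lipschitz on $\overline D$. Let $O$ be connected and open with $\overline{\Omega_2}\subset O\subset\Omega_3$, and let $K\subset O$ be compact. Then there is $\alpha\in(0,1)$ such that
$$\|p\|_{H^1(K)}\le C\|Lp\|_{H^{-1}(O)}^\alpha\|p\|^{1-\alpha}\qquad(p\in P). \tag{25}$$
This is interior propagation of smallness [ARRV, §5], combined with Caccioppoli's inequality. To apply it, extend $A|_D$ to a Lipschitz elliptic matrix in $\Omega_3$, and recall that $p=0$ in $\Omega_2$.

### Cloaking without a size condition

Let $0<r_2<r_0<r_3$ be **arbitrary**, with $B_{r_3}\Subset\Omega$. Put $r_1=r_2^2/r_3$ and $\Omega_j=B_{r_j}$. Suppose $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Fix $\kappa>0$ with $\kappa\ne1$, and define $(A,\Sigma)$ as follows.

* In $B_{r_0}\setminus B_{r_2}$ it is an arbitrary object. Here $A$ is measurable if $d=2$, and piecewise Lipschitz with smooth interfaces if $d\ge3$.
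* It equals $(\kappa I,1)$ in $B_{r_3}\setminus B_{r_0}$, and $(I,1)$ in $E$.
* In $S$ it is the pull-back of the medium in $D$ by $F(x)=r_2^2x/|x|^2$.
* In $B_{r_1}$ it equals $((r_3/r_1)^{d-2}I,\,(r_3/r_1)^d)$.

**Corollary 6.** Let $f\in L^2(\Omega)$ vanish in $B_{r_3}$, and let $\hat u\in H^1_0(\Omega)$ solve $\Delta\hat u+k^2\hat u=f$. Then $u_\delta\to\hat u$ strongly in $H^1(E)$.

If moreover $A$ is Lipschitz on $\overline D$ and $f$ vanishes near $\overline{B_{r_3}}$, the error is $O(\delta^\gamma)$ for some $\gamma>0$.

The schemes of [N2, NN] have $\kappa=1$ and require a layer whose relative thickness depends on the object. Here $r_3-r_0$ and $|\kappa-1|$ may be arbitrarily small, independently of the object.

*Proof.* With $\Phi(x)=r_3x/r_1$ we have $(\hat A,\hat\Sigma)=(I,1)$, and (NC) holds. Also $U=0$ and $W=\hat u$. Theorem 2 gives the convergence.

For the rate, note that $\hat u$ is analytic near $\Gamma_3$. The Cauchy–Kovalevskaya theorem gives $V$ near $\Gamma_3$ with
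$$\kappa\Delta V+k^2V=0,\qquad V=\hat u\ \text{ and }\ \kappa\partial_\nu V=\partial_\nu\hat u\ \text{ on }\Gamma_3.$$
Let $\chi$ be a cutoff equal to $1$ near $\Gamma_3$, and take $u^*=(\hat u,0,\chi(V-\hat u))$. Then $\rho_Z=\rho_Q=0$, and $\rho_P$ vanishes on functions supported near $\Gamma_3$. So $|\rho_P(p)|\le C\|p\|_{H^1(K)}$ for some compact $K\subset\Omega_3$.

By (3c), $\|Lp_\delta\|_{H^{-1}(\Omega_3)}\le C\delta^{1/2}\varepsilon(\delta)^{1/2}$. Thus (13) and (25) give
$$\varepsilon(\delta)\le C\delta+C\delta^{\alpha/2}\varepsilon(\delta)^{1/2},$$
and hence $\varepsilon(\delta)\le C\delta^\alpha$. ∎

### The critical surface for anomalous resonance

Let $\Pi_\delta=\delta\langle\mathcal Bu_\delta,u_\delta\rangle$ be the dissipated power. The next result shows that $\Gamma_3$ is the exact critical surface. It extends to general geometry the critical radius $r_2^2/r_1$ found in [MN, A1] for a coated disc with non-critical core.

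**Corollary 7.** Assume (NC), and let $f\in L^2(\Omega)$.

(a) If $f=0$ in $\Omega_3$, then $\Pi_\delta\to0$.

(b) Let $A$ be Lipschitz on $\overline D$. Let $f$ be supported in any closed ball $\overline B\subset D$, with $\int f\bar h\ne0$ for some solution of $Lh=0$ near $\overline B$. Then there are $c,\alpha>0$ and a sequence $\delta\to0$ along which
$$\Pi_\delta\ge c\delta^{-\alpha},\qquad u_\delta/\sqrt{\Pi_\delta}\rightharpoonup0\ \text{in }H^1(E).$$

*Proof.* Part (a) follows from Theorem 2.

For (b), put $O=\Omega_3\setminus\overline B$. By (3c) and $e\asymp\mathcal I$,
$$\|p_\delta\|\le C\mathcal I(\delta)^{1/2},\qquad\|Lp_\delta\|_{H^{-1}(O)}\le C\delta^{1/2}\mathcal I(\delta)^{1/2}.$$
Let $\chi\in C_c^\infty(D)$ equal $1$ near $\overline B$ and be supported where $Lh=0$. Test (3c) with $\chi h$. Since $a(\chi p_\delta,h)=0$, (25) gives
$$\Big|\int f\bar h\Big|\le C\|p_\delta\|_{H^1(\operatorname{supp}\nabla\chi)}+C\delta\|u_\delta\|\le C\delta^{\alpha/2}\mathcal I(\delta)^{1/2}.$$
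Thus $\mathcal I(\delta)\ge c\delta^{-\alpha}$.

Since $-\delta\mathcal I'(\delta)=\delta\|u_\delta\|^2$, there is a sequence $\delta\to0$ with $\delta\|u_\delta\|^2\ge\frac\alpha2\mathcal I(\delta)$. Otherwise integration would give $\mathcal I(\delta)=O(\delta^{-\alpha/2})$. Along this sequence $\Pi_\delta\asymp\mathcal I(\delta)$, by Lemma 1(b) and (4).

The pairs $(z_\delta,p_\delta)/\sqrt{\Pi_\delta}$ are therefore bounded. Their residuals $r$ and $Rp$ tend to zero, by (10) and Lemma 1(c). Lemma 2 gives $z_\delta/\sqrt{\Pi_\delta}\rightharpoonup0$, and $z_\delta=u_\delta$ in $E$. ∎
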